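# Global classical solutions of the viscous vacuum free boundary problem beyond the energy-critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spherically symmetric solutions of the compressible Navier–Stokes equations with viscosity proportional to the density, pressure $A\rho^\gamma$, and a vacuum free boundary at which $\rho_0^\beta$ vanishes like the distance. Global classical solutions with large data were known for $\frac13<\beta\le\gamma-1$, provided that $\gamma<3$ in three dimensions. The exponent $\gamma=3$ is energy-critical. We prove global well-posedness in three dimensions for $1<\gamma<\gamma_*$, where $\gamma_*>3$ is an absolute constant, and in two dimensions for every $\gamma>1$. We cover all $0<\beta\le\gamma-1$ and show that this range is optimal.

## 1. Introduction

Consider
$$
\rho_t+\operatorname{div}(\rho\mathbf u)=0,\qquad
(\rho\mathbf u)_t+\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla(A\rho^\gamma)=2\mu\operatorname{div}(\rho D(\mathbf u))
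\tag{1}
$$
in a domain of $\mathbb R^n$ that moves with the fluid. The domain is initially the unit ball. The density is positive inside it and vanishes on its boundary. By rescaling time and density we assume $2\mu=A\gamma=1$.

For a spherically symmetric flow, let $x=\eta(t,r)$ be the radius of the particle that starts at radius $r\in[0,1]$. We use the same letter for a function of $(t,x)$ and of $(t,r)$. A dot denotes the time derivative at fixed $r$. Put
$$
m=n-1,\quad \ell=\frac2{\gamma-1},\quad c=\rho^{1/\ell},\quad \psi=\frac{\rho_x}{\rho},\quad J=\Big(\frac\eta r\Big)^m\eta_r,\quad dM=r^m\rho_0\,dr=x^m\rho\,dx .
$$
The problem becomes $\dot\eta=u$, $\rho=\rho_0/J$, $(\eta,u)|_{t=0}=(r,u_0)$, and
$$
\dot u=u_{xx}+\Big(\frac mx+\psi\Big)u_x-\frac{mu}{x^2}-c^2\psi .
\tag{2}
$$
An equivalent form of (2) is
$$
\dot u=\frac1{r^m\rho_0}\Big(r^m\rho_0\Big(\frac{u_r}{\eta_r^2}-\frac{c^2}{\gamma\eta_r}\Big)\Big)_r-m\Big(\frac u{\eta^2}-\frac{c^2}{\gamma\eta}\Big).
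\tag{3}
$$
As in [3, Definition 2.1], a solution is *classical* on $[0,T]$ if:

- $\eta_r$ and $\eta/r$ have positive lower bounds;
- $u,u_r,u/r$ are continuous on $[0,T]\times[0,1]$;
- $\dot u,u_{rr},(u/r)_r,\eta_{rr},(\eta/r)_r$ are continuous on $(0,T]\times[0,1]$.

### Previous results

The best result known to us is that of Chen, Zhang and Zhu [3, Theorem 2.1]. They assume that $\rho_0^\beta\in H^3$ is comparable to $1-r$ and that $u_0$ has finite weighted third-order energy. They obtain a unique global classical solution when
$$
\tfrac13<\beta\le\gamma-1,\qquad \gamma>\tfrac43\ \ (n=2),\qquad \tfrac43<\gamma<3\ \ (n=3).
$$
They pose the case $\beta\le\frac13$, $\gamma>1$ as an open problem [3, Remark 2.2]. Earlier work gave local solutions in two dimensions [10] and global solutions in one dimension [15].

Large-data radial results without a free boundary appear in [4, 6, 7, 9]. The three-dimensional results for this viscosity law, in the whole space [4] and in a ball [6], also require $\gamma<3$. This restriction reflects the scaling
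$$
(\rho,u)\mapsto(\Lambda^{-\ell}\rho,\Lambda^{-1}u)(\Lambda^{-2}t,\Lambda^{-1}x),
\tag{4}
$$
which preserves (1). It multiplies both the energy and the Bresch–Desjardins (BD) entropy [1] by $\Lambda^{n-2-\ell}$. For $n=3$, both quantities are therefore critical at $\gamma=3$ and supercritical for $\gamma>3$.

### The new result

We assume, for some $\beta>0$ and $\kappa\in(0,1)$:

**(H)** $\rho_0=g^{1/\beta}$, where $g\in C^1[0,1]$, $g>0$ on $[0,1)$, $g'(0)=g(1)=0$ and $g'(1)<0$. Also $u_0\in C^{1,\kappa}[0,1]$ and $u_0(0)=u_0'(1)=0$.

**Theorem 1.** *There is an absolute constant $\gamma_*>3$ with the following property. Let $n\ge2$ and $\gamma>1$, and suppose that*
$$
(n-2)\gamma<n,\qquad\text{or}\qquad n=3\ \text{ and }\ \gamma<\gamma_* .
$$
*Let the data satisfy* (H), *with no restriction on their size.*

1. *If $0<\beta\le\gamma-1$, there is a unique classical solution on $[0,T]$ for every $T>0$. It satisfies $u(t,0)=u_r(t,1)=0$ and*
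$$C(T)^{-1}\le\eta_r,\ \eta/r,\ \rho/\rho_0\le C(T).$$
2. *If $\beta>\gamma-1$, there is no classical solution on any interval $[0,T]$.*

This improves [3] in three ways.

- It includes the critical exponent $\gamma=3$ and an interval of supercritical exponents that does not depend on the data.
- It gives global classical solutions throughout the range left open in [3, Remark 2.2]. This includes physical vacuum ($\beta=\gamma-1$) for $1<\gamma\le\frac43$.
- It requires less regularity. The data of [3] satisfy (H), by Sobolev embedding and by [3, Lemma C.2] and its proof.

The constant $\gamma_*$ comes from a compactness argument and is not explicit. We do not settle $\gamma\ge\gamma_*$. We also make no claim about the weighted fourth-order norms of [3] outside the range treated there.

The main new ingredient is Proposition 5. It bounds the space-time integral of $\rho^\gamma(|u|+c)/|\mathbf x|$ by the dissipation, a subsonic Morawetz term, and the initial and final energies. This lets us propagate a moment of order $2+\varepsilon$ with $\varepsilon$ absolute. We use the entropies of Lions, Perthame and Tadmor [11], which were applied to viscous flows in [2].

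## 2. Local theory

Write $\alpha=1/\beta$, $\mathsf d=1-r$ and $\psi_0=\rho_0'/\rho_0$. Then $\rho_0\asymp\mathsf d^\alpha$, $\psi_0(0)=0$, and $\mathsf d\,\psi_0\to-\alpha$ as $r\to1$.

*Proof of Theorem 1(2).* Fix $t>0$, multiply (3) by $r^m\rho_0$, and integrate over $[r,1]$. This gives $u_r=\eta_rc^2/\gamma+O(\mathsf d)$. Since $c^2\asymp\mathsf d^{(\gamma-1)/\beta}$, the function $u_r$ is not Lipschitz at $r=1$ when $\beta>\gamma-1$. ∎

From now on $\beta\le\gamma-1$, that is, $\alpha(\gamma-1)\ge1$. The following proposition is proved in Section 7.

**Proposition 2.** *For every $n\ge2$ and $\gamma>1$, there is a unique maximal classical solution, defined on $[0,T_*)$. It satisfies $u_r(t,1)=0$, and $\psi-\psi_0$ is continuous on $[0,T_*)\times[0,1]$. The effective velocity $v=u+\psi$ satisfies*
$$
\dot v=-c^2\psi=c^2(u-v)\qquad(r<1).
\tag{5}
$$
*If $T_*<\infty$, then $|u|+|\psi-\psi_0|+J+J^{-1}$ is unbounded.*

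In Sections 3–6 we suppose that $T_*<\infty$ and derive a contradiction. The initial value $v_0=u_0+\psi_0$ is singular at $r=1$, so we set
$$
\psi_e=\psi_0\mathbf 1_{\{r>1/2\}},\qquad \tilde v=v-\psi_e .
$$
Then $\tilde v$ is bounded on compact time intervals and $\dot{\tilde v}=-c^2\psi$. We never differentiate $\tilde v$ in space.

## 3. A regularity criterion

In this section constants may depend on $n$, $\gamma$, the data and $T_*$.

**Lemma 3.** *There is $x_0>0$ such that, for $t<T_*$,*
$$
x^m\rho\le C\big(\mathsf d^\alpha+\mathsf d^{(\alpha+1)/2}\big),\qquad \eta(t,\tfrac12)\ge x_0,\qquad \int(u^2+\tilde v^2)\,dM\le C .
$$

*Proof.* Let $e=c^2/(\gamma(\gamma-1))$. The continuity equation gives $\frac d{dt}\int e\,dM=\int uc^2\psi\,dM$. By (2), the energy $\int(u^2/2+e)\,dM$ is nonincreasing.

The first bound follows the idea of [3, Lemma 4.2]. Integration by parts gives
$$
\frac d{dt}\int_r^1v\,dM=-\frac1\gamma\int_r^1\eta^m(\rho^\gamma)_r\,dr\ge0,\qquad
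\int_r^1\psi\,dM=\int_r^1\eta^m\rho_r\,dr\le-\eta^m\rho .
$$
Hence $\eta^m\rho\le\int_r^1(u-v_0)\,dM\le C(\mathsf d^{(\alpha+1)/2}+\mathsf d^\alpha)$. It follows that $\eta_r=r^m\rho_0/(\eta^m\rho)\ge r^m\rho_0/C$, which gives $x_0$.

Finally,
$$
\frac d{dt}\int\Big(\frac{\tilde v^2}2+e\Big)dM=-\int c^2\psi(\psi-\psi_e)\,dM\le\frac14\int c^2\psi_e^2\,dM .
$$
If $\alpha>1$, then $\psi_e\in L^2(dM)$ and $c\le C$ for $r\ge\frac12$. If $\alpha\le1$, then $\rho\le C\mathsf d^\alpha$ for $r\ge\frac12$, so $c^2\le C\mathsf d$ there. In both cases the right side is bounded. ∎

**Proposition 4.** *Let $s\in[2,n]$ with $s>n-\ell$. If $T_*<\infty$, then $\int(|u|^s+|\tilde v|^s)\,dM$ is unbounded on $[0,T_*)$.*

The proof is a maximum principle for the pair $(u,v)$. Related comparison arguments appear in [7, 8].

*Proof.* Suppose that the integral is bounded. For $x\le x_0$ we have $\psi=\tilde v-u$. Since $(\rho^{1/s})_x=\rho^{1/s}\psi/s$, Hölder's inequality gives
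$$
\rho^{1/s}(t,x)\le C+C\Big(\int_x^{x_0}y^{-m/(s-1)}dy\Big)^{1-1/s}.
$$
Thus $\rho\le Cx^{-a}$ for $x\le x_0$, for any fixed $a\in(n-s,\ell)$. For $x\ge x_0$, Lemma 3 gives $\rho\le C$. Since $c^2=\rho^{2/\ell}$, we obtain
$$
2c^2\le m/x^2+C .
\tag{6}
$$

Let $K_0=1+\|u_0\|_\infty+\sup_{r\le1/2}|v_0|$ and $K(t)=\max\{K_0,\sup_{t'\le t}\|u(t')\|_\infty\}$. By (5), $|v|\le\max\{|v_0|,K\}$. For $r\le\frac12$ this gives $|\psi|\le2K$, so $c^2|\psi|\le(m/x^2+C)K$ by (6).

For $r\ge\frac12$ we have $|\psi|\le C/\mathsf d+2K$. Integrating
$$
\rho_r=(r/\eta)^m\rho_0\psi
\tag{7}
$$
from $r=1$ gives $\rho\le C\mathsf d^\alpha(1+K\mathsf d)$. Where $K\mathsf d\le1$, it follows that $c^2\le C\mathsf d$. Where $K\mathsf d\ge1$, we have $|\psi|\le CK$ and $c\le C$. In both cases $c^2|\psi|\le CK$.

Consider a point with $t>0$ at which $|u|=K(t)$. There $r>0$, $u_x=0$ and $uu_{xx}\le0$. At $r=1$ this follows from the Neumann condition, and there the term $\psi u_x$ has the limit $\alpha u_{xx}$. So (2) gives $\partial_t|u(t,r)|\le C_1K$ at every such point. Hence $\|u(t)\|_\infty$ cannot reach $2K_0e^{(C_1+1)t}$ for a first time, and $K$ is bounded.

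Now $v$ is bounded for $r\le\frac12$, and $\dot v$ is bounded for $r\ge\frac12$. Therefore $|\psi-\psi_0|\le C$. Also $\eta\le C$. By (7), $-\rho_r\asymp\mathsf d^{\alpha-1}$ on some interval $[r_1,1)$, uniformly in $t$. So $\rho\asymp\rho_0$ there.

For $r\le r_1$, both $x$ and $(\log\rho)_x$ are bounded, so $\rho\asymp1$. Thus $J\asymp1$ everywhere. This contradicts Proposition 2. ∎

Lemma 3 and Proposition 4 with $s=2$ prove Theorem 1(1) when $(n-2)\gamma<n$.

## 4. Entropies

In Sections 4–6 we take $n=3$ and $\frac34\le\ell\le1$. Constants $C$ are now **independent of $\ell$, of the solution and of the time interval**.

A *flow* is a solution from Proposition 2 restricted to a compact time interval and then possibly rescaled, by (4) or by
$$
(\rho,u)\mapsto(\rho,u)(t_0+Rt,Rx).
\tag{8}
$$
We denote its time interval by $[t_-,t_+]$. A flow solves (2) with the first three terms on the right multiplied by a viscosity $\nu>0$. The rescaling (8) divides $\nu$ by $R$. We extend flows by zero to $\mathbb R\times(0,\infty)$.

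Let $\langle\cdot\rangle$ denote the mean over $\sigma\in(-1,1)$ with respect to the probability density $Z_\ell^{-1}(1-\sigma^2)^{(\ell-1)/2}$. Uniformly in $\ell$, this density has a positive lower bound and is bounded in $L^2$. For $\Phi\in C^2(\mathbb R)$ put
$$
\xi=u+\ell c\sigma,\quad W=|u|+\ell c,\quad E=\langle\Phi(\xi)\rangle,\quad Q=c\langle\sigma\Phi(\xi)\rangle,\quad \Gamma=Q-uQ_u .
$$
We will use repeatedly that
$$
W/2\le|\xi|\le W\qquad\text{when }|\sigma|\ge\tfrac12\text{ and }\sigma u\ge0 .
\tag{9}
$$
Integration by parts in $\sigma$ and the definitions give
$$
Q=\frac{\ell c^2}{\ell+1}\langle(1-\sigma^2)\Phi'\rangle,\qquad uE+Q=\langle\xi\Phi\rangle+(1-\ell)Q .
\tag{10}
$$
Since $\rho\partial_\rho=\ell^{-1}c\,\partial_c$, we get $\rho E_\rho=Q_u$ and $(\rho Q)_\rho=c^2E_u$. Hence
$$
(x^2\rho Q)_x=x^2\rho\,\big(2Q/x+c^2E_u\psi+Q_uu_x\big).
\tag{11}
$$
We combine this with $\dot E=E_u\dot u-Q_u(u_x+2u/x)$ and obtain the balance law
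$$
\partial_t(x^2\rho E)+\partial_x\big(x^2\rho(uE+Q-\nu E_uu_x)\big)=\mathsf r_\Phi ,
\tag{12}
$$
where
$$
\mathsf r_\Phi=\Big[\frac{2\Gamma}x-\nu\Big(E_{uu}u_x^2+Q_{uu}\psi u_x+\frac{2uE_u}{x^2}\Big)\Big]x^2\rho\,dx\,dt+x^2\rho E\,dx\,(\delta_{t_-}-\delta_{t_+}).
$$
No terms arise at the origin or at the free boundary, because $x^2\rho$ vanishes there and $u_x$ is bounded.

Changing variables from $\sigma$ to $\xi$ gives $\rho E=\int\Phi f\,d\xi$, where
$$
f=\ell^{-\ell}Z_\ell^{-1}\big[(\xi-z)(w-\xi)\big]^{(\ell-1)/2}\mathbf 1_{(z,w)}(\xi),\qquad z=u-\ell c,\quad w=u+\ell c .
$$
The exponent lies in $[-\frac18,0]$, so for all states $(\rho,u)$ and all $L$,
$$
\|f\|_{L^2(-L,L)}\le C_L .
\tag{13}
$$

## 5. The space-time estimate

To each flow we attach two finite measures:
$$
d\mathsf S=\frac{c^2W}x\,x^2\rho\,dx\,dt,
$$
$$
d\mathsf L=\Big[\nu\Big(u_x^2+c^2\psi^2+\frac{W^2}{x^2}\Big)+\frac{(\ell c-|u|)_+^3}x\Big]x^2\rho\,dx\,dt+W^2x^2\rho\,dx\,(\delta_{t_-}+\delta_{t_+}).
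$$
The scaling (4) multiplies both by the same factor. The scaling (8) multiplies both by $R^{-3}$.

**Proposition 5.** *There are absolute constants $\delta_0\in(0,\frac14]$ and $C$ such that, if $0\le1-\ell\le\delta_0$ and $0\le\varepsilon\le\frac14$, every flow with $\nu=1$ satisfies*
$$
\int W^\varepsilon\,d\mathsf S\le C\int W^\varepsilon\,d\mathsf L .
$$

We first prove three estimates at unit scale. Put $k=k(W)=\min\{W,W^{-1}\}^{1/2}$ and
$$
h=\int e^{-|t|/32}k\,d(\mathsf S+\mathsf L),\qquad h'=\int e^{-|t|/32}k\,d\mathsf L,
$$
$$
B=\{|t|\le1,\ 1\le x\le2,\ 1\le W\le2\},\qquad\Sigma=\mathsf S(B).
$$
Clearly $\Sigma\le C$.

Suppose that $\Phi$ is smooth and constant near $0$, and that $\Phi''$ has compact support. Then
$$
|E_{uu}|+|Q_{uu}|/c\le C_\Phi k,\qquad |E_u|\le C_\Phi Wk,\qquad|\Gamma|\le C_\Phi c^2Wk .
\tag{14}
$$
Indeed, these quantities vanish for small $W$. For large $W$, the set $\{\sigma:|\xi|\le L\}$ is empty unless $W\le L+2\ell c$, and its length is at most $2L/(\ell c)$. Its probability is therefore at most $C_LW^{-1/2}$. Together with the boundedness of $\Phi'$ and the first identity in (10), this gives (14).

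It follows from (14) that
$$
\text{the viscous part of }|\mathsf r_\Phi|\ \text{ and }\ \nu x\rho|E_uu_x|\,dx\,dt\ \text{ are at most }\ C_\Phi k\,d\mathsf L .
\tag{15}
$$
If in addition $\Phi$ vanishes near $0$, then $|E|\le C_\Phi W^2k$, and so
$$
|\mathsf r_\Phi|\le C_\Phi k\,(\mathsf S+\mathsf L).
\tag{16}
$$

The first lemma is a localized flux bound of the kind found in [11, 14].

**Lemma 6.** *For $0<a\le1$,*
$$
\frac1a\iint_{\{W\ge1/4\}}e^{-x/a-|t|/32}\,x^2\rho W^2\,dx\,dt\le Ch .
$$

*Proof.* Choose $\Phi$ smooth, odd and nonincreasing, with $\Phi=0$ for $|\xi|\le\frac1{16}$ and $\Phi=-\xi$ for $|\xi|\ge\frac18$. Put $G=\langle|\xi\Phi|\rangle$. Then $|E|\le16G$. By (10), $Q\le0$ and $uE+Q\le-G$. By (9), $G\ge W^2/C$ when $W\ge\frac14$.

Test (12) with $\omega=e^{-x/a-|t|/32}$ to get
$$
\frac1{2a}\iint\omega x^2\rho G\le\int\omega\,d|\mathsf r_\Phi|+\frac\nu a\iint\omega x^2\rho|E_uu_x| .
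$$
Since $a^{-1}e^{-x/a}\le x^{-1}$, the bounds (15) and (16) finish the proof. ∎

The second lemma shows that concentration in thin shells contributes little.

**Lemma 7.** $\Sigma\le C(h^{3/2}+\nu^{1/4}h)$.

*Proof.* We use the classical div–curl interaction functional. Let $\Phi_1\ge0$ be smooth, supported in $\frac14\le|\xi|\le4$, and equal to $1$ on $\frac12\le|\xi|\le2$. Let $\Phi_2=(\xi+4)\Phi_1\ge0$. Take a cutoff $\omega\ge0$ supported in $(-2,2)\times(\frac12,3)$ and equal to $1$ on $[-1,1]\times[1,2]$. Set
$$
p_i=\omega x^2\rho E_i\ge0,\qquad q_i=\omega x^2\rho\big(uE_i+Q_i-\nu(E_i)_uu_x\big).
$$
By (12), (15), (16) and Lemma 6, the measure $\partial_tp_i+\partial_xq_i$ has total variation at most $Ch$. In particular $\sup_t\int p_i\,dx\le Ch$. Differentiating $\iint_{x<y}p_1(t,x)p_2(t,y)\,dx\,dy$ in $t$ and integrating over $(t_-,t_+)$ therefore gives
$$
\Big|\iint(p_1q_2-p_2q_1)\,dx\,dt\Big|\le Ch^2 .
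$$

By (13), $\rho E_i\le C$. By (14), the Cauchy–Schwarz inequality and Lemma 6, the viscous terms in this integral contribute at most
$$
C\nu\iint_{\operatorname{supp}\omega\cap\{W\ge1/4\}}\rho kW|u_x|\le C\nu^{1/2}h .
$$
The remaining integrand is $\omega^2x^4\rho^2(E_1Q_2-E_2Q_1)$. If $\xi'$ is an independent copy of $\xi$, then
$$
E_1Q_2-E_2Q_1=\frac1{2\ell}\big\langle\!\big\langle(\xi-\xi')^2\Phi_1(\xi)\Phi_1(\xi')\big\rangle\!\big\rangle\ge0 .
$$
By (9), this is at least $c^2/C$ on $B$. Hence $\iint_B\rho^2c^2\le C(h^2+\nu^{1/2}h)$.

On $B$ we have $\rho c^2\le C\rho^{1/2}\cdot\rho c$, and Lemma 6 gives $\iint_B\rho\le Ch$. The Cauchy–Schwarz inequality gives the claim. ∎

The third lemma rests on a rigidity property of the Euler equations with $\gamma=3$.

**Lemma 8.** *For every $\tau\in(0,1)$ there is $\delta>0$ such that*
$$
h\le1/\tau\quad\text{and}\quad\max\{h',\nu,1-\ell\}\le\delta\qquad\Longrightarrow\qquad\Sigma\le\tau^2 .
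$$

*Proof.* Otherwise there are flows with $h_j\le1/\tau$ and $\Sigma_j>\tau^2$ for which $h_j'$, $\nu_j$ and $1-\ell_j$ tend to zero. We pass to subsequences freely. Local statements refer to $\mathbb R\times(0,\infty)$. By Lemma 6,
$$
\frac1a\int_{-L}^L\int_0^ax^2\rho_jW_j^2\,dx\,dt\le C_{L,\tau}\qquad(0<a\le L).
\tag{17}
$$
In particular $c_j$ is bounded in $L^{11/4}_{\rm loc}$.

*Step 1: the error terms vanish.* Let $\Phi\in C_c^\infty(\mathbb R)$ be constant near $0$. The quantities $E,Q,\Gamma$ vanish unless $|u|\le C_\Phi+\ell c$. So (13) gives
$$
\rho|E|\le C_\Phi\min\{1,\rho\},\qquad \rho|uE|\le C_\Phi(1+c)\min\{1,\rho\},
$$
$$
\rho|Q|\le C_\Phi c,\qquad\rho|\Gamma|\le C_\Phi c(1+c).
\tag{18}
$$
We examine the terms of (12) along the sequence.

- The viscous part of $\mathsf r_\Phi$ tends to zero locally in total variation, by (15).
- The terms at $t_\pm$ do so too, because $\rho|E|\le C_\Phi a^{3/4}+C_{\Phi,a}\rho kW^2$ for every $a\in(0,1)$.
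- Since $\Phi'$ has compact support, $\rho|E_u|\le C_\Phi$ and $|E_u|\le C_\Phi k$. Hence $(\nu\rho E_uu_x)^2\le C_\Phi\nu^2\rho ku_x^2$, and the viscous flux tends to zero in $L^2_{\rm loc}$.
- By (18), $(1-\ell)\rho Q$ tends to zero in $L^2_{\rm loc}$.

By (10), the distributions
$$
\partial_t\int\Phi x^2f_j\,d\xi+\partial_x\int\xi\Phi x^2f_j\,d\xi
\tag{19}
$$
are therefore the sum of a locally bounded sequence of measures and a null sequence in $H^{-1}_{\rm loc}$. By (13) they are also bounded in $W^{-1,\infty}_{\rm loc}$. Murat's lemma [13] states that such a sequence is precompact in $H^{-1}_{\rm loc}$.

*Step 2: strong convergence.* We use velocity averaging, in the spirit of [5]. Let $f_j\rightharpoonup f$ in $L^2_{\rm loc}$. Fix $L$ and a cutoff $\omega(t,x)$, and put $g_j=\omega x^2(f_j-f)$ for $|\xi|<L$. By Step 1,
$$
\int\Phi\,(\partial_t+\xi\partial_x)g_j\,d\xi\to0\ \text{ in }H^{-1}(\mathbb R^2)\qquad\text{for }\Phi\in C_c^\infty((-L,L)\setminus\{0\}).
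$$

Let $\phi\in L^2(-L,L)$ and $a>0$. For each unit vector $(e_0,e_1)$, the functions $(e_0+e_1\xi)\Phi$ with $\Phi$ as above are dense in $L^2(-L,L)$. So we can partition the unit circle into finitely many arcs, and choose one $\Phi_i$ for each arc, such that $\|\phi-(e_0+e_1\xi)\Phi_i\|_2\le a$ on that arc.

Take the Fourier transform in $(t,x)$ and use this approximation on the corresponding cones. On frequencies of modulus at least $1$ we obtain
$$
\limsup_j\Big\|\int\phi\,\hat g_j\,d\xi\Big\|_2\le a\sup_j\|g_j\|_2 .
$$
On the unit disc, $\int\phi\,\hat g_j\,d\xi\to0$ pointwise and boundedly. Since $a$ is arbitrary, $\int\phi f_j\,d\xi$ converges in $L^2_{\rm loc}$.

We have $\int_{|\xi|>L}(1+|\xi|)f_j\,d\xi\le2\rho_jW_j^2/L$ for $L\ge1$. Hence $\rho_j=\int f_j\,d\xi$ and $\rho_ju_j=\int\xi f_j\,d\xi$ converge in $L^1_{\rm loc}$ and almost everywhere. Let $\rho=\lim\rho_j$. Then $c_j\to c=\rho$, and $u_j$ converges to some $u$ on $\{\rho>0\}$. Set $u=0$ elsewhere.

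By Fatou's lemma, (17) holds for the limit. Since $h_j'\to0$, Fatou's lemma also gives
$$
|u|\ge c=\rho\quad\text{almost everywhere.}
\tag{20}
$$

The quantities in (18) converge almost everywhere, with limit zero on $\{\rho=0\}$. They are locally uniformly integrable. At $\ell=1$ the kernel is $\frac12\mathbf 1_{(z,w)}$, with $z=u-c$ and $w=u+c$. Passing to the limit in (12) gives
$$
\partial_t\Big(x^2\!\int_z^w\Phi\,d\xi\Big)+\partial_x\Big(x^2\!\int_z^w\xi\Phi\,d\xi\Big)=2x\Big[\int_z^w\xi\Phi\,d\xi-cu\big(\Phi(z)+\Phi(w)\big)\Big]
\tag{21}
$$
for every $\Phi\in C_c^\infty(\mathbb R)$ that is constant near $0$.

*Step 3: the limit is vacuum.* In (21) take $\Phi=\phi(\xi/a)$, where $\phi\in C_c^\infty$ equals $1$ near $0$, and let $a\to0$. Dominated convergence gives $cu(\mathbf 1_{\{z=0\}}+\mathbf 1_{\{w=0\}})=0$ almost everywhere. With (20), this shows that almost everywhere on $\{\rho>0\}$ either $w<0$ or $z>0$.

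Next let $\Phi$ increase to $\mathbf 1_{(-\infty,0)}$ through nonnegative functions in $C_c^\infty(-\infty,0)$. The right side of (21) tends to zero. Thus the incoming density $\rho^-=\rho\mathbf 1_{\{u<0\}}$ satisfies
$$
\partial_t(x^2\rho^-)+\partial_x(x^2\rho^-u)=0\qquad(x>0).
$$

No mass passes through the origin. Indeed, (17) bounds $a^{-1}\int_{-L}^L\int_0^ax^2(\rho u^2+\rho^3)$, so Hölder's inequality gives
$$
\frac1a\int_{-L}^L\int_0^ax^2\rho|u|\le C_{L,\tau}\,a^{2/3}\to0\qquad(a\to0).
$$
We may therefore test with $(2-x)_+$. The function $Y(t)=\int_0^2(2-x)x^2\rho^-dx$ belongs to $W^{1,1}_{\rm loc}(\mathbb R)$, and by (20),
$$
Y'=\int_0^2x^2\rho^-|u|\,dx\ge\int_0^2x^2(\rho^-)^2\,dx\ge Y^2/C .
$$
If $Y$ were positive at some time, it would blow up in finite time. Hence $Y\equiv0$.

The same argument applies after the reflection $(t,u)\mapsto(-t,-u)$, which preserves (17), (20) and (21). So $\rho=0$ for $x<2$. Then $\Sigma_j\le C\int_{-1}^1\int_1^2\rho_j\,dx\,dt\to0$, a contradiction. ∎

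*Proof of Proposition 5.* Put $N=\int k\,d(\mathsf S+\mathsf L)$ and $N'=\int k\,d\mathsf L$. Let $h,h',\Sigma$ now be the functions of $(t_0,R)$ obtained by applying (8) to the given flow. The rescaled flow has viscosity $1/R$, and
$$
h(t_0,R)=R^{-3}\int e^{-|t-t_0|/(32R)}k\,d(\mathsf S+\mathsf L).
$$
With $d\lambda=R\,dR\,dt_0$, Fubini's theorem gives
$$
\int\Sigma\,d\lambda=2\log2\cdot\mathsf S\{1\le W\le2\},\qquad\int h\,dt_0=64R^{-2}N .
$$

Regard $(t_0,R)$ as cylindrical coordinates in $\mathbb R^3$, so that $2\pi\lambda$ is volume. Place the time marginal of $k(\mathsf S+\mathsf L)$ on the axis. Then $h$ is at most a constant times the Hardy–Littlewood maximal function of this measure. The same holds for $h'$ and $k\mathsf L$. The weak $(1,1)$ inequality gives
$$
\lambda\{h>a\}\le CN/a,\qquad\lambda\{h'>a\}\le CN'/a\qquad(a>0).
\tag{22}
$$

Given $\tau\in(0,\frac12)$, take $\delta\le\tau^2$ as in Lemma 8, and assume $1-\ell\le\delta$. We bound $\int\Sigma\,d\lambda$ on five sets.

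1. On $\{R\le1/\delta\}$, the integral is at most $C\,\mathsf S\{x\le2/\delta,\ 1\le W\le2\}$. The term $W^2/x^2$ in $\mathsf L$ bounds this by $CN'/\delta$.
2. On $\{R>1/\delta,\ h\le\tau\}$, Lemma 7 and (22) give the bound $C\tau^{1/2}N+CN\int_{1/\delta}^\infty R^{-5/4}dR\le C\tau^{1/2}N$.
3. On $\{h>1/\tau\}$, the bound $\Sigma\le C$ and (22) give $C\tau N$.
4. On $\{h'>\delta\}$, they give $CN'/\delta$.
5. On the remaining set, $h>\tau$ and Lemma 8 applies. This gives $\tau^2\lambda\{h>\tau\}\le C\tau N$.

Therefore $\mathsf S\{1\le W\le2\}\le C\tau^{1/2}N+C\delta^{-1}N'$. By the scaling (4), for every $\Lambda>0$,
$$
\mathsf S\{\Lambda\le W\le2\Lambda\}\le C\tau^{1/2}\int k(W/\Lambda)\,d(\mathsf S+\mathsf L)+\frac C\delta\int k(W/\Lambda)\,d\mathsf L .
$$
Multiply by $\Lambda^\varepsilon$ and sum over $\Lambda\in2^{\mathbb Z}$. For $0\le\varepsilon\le\frac14$ we have $\sum_\Lambda\Lambda^\varepsilon k(W/\Lambda)\le CW^\varepsilon$, so
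$$
\int W^\varepsilon d\mathsf S\le C\tau^{1/2}\int W^\varepsilon d\mathsf S+\frac C\delta\int W^\varepsilon d\mathsf L .
$$
The left side is finite. Fix $\tau$ with $C\tau^{1/2}\le\frac12$ and set $\delta_0=\delta$. ∎

## 6. A moment of order $2+\varepsilon$

We return to the original solution, restricted to $[0,T]$ with $T<T_*$. Let $0<\varepsilon\le\frac14$ and $0<b\le\frac12$. Define
$$
\Psi(\xi)=\frac{|\xi|^{2+\varepsilon}}{(2+\varepsilon)(1+\varepsilon)},\qquad\Psi^o(\xi)=\operatorname{sgn}(\xi)\Psi(\xi).
$$
In this section $E,Q,\Gamma$ belong to $\Psi$, and $E^o,Q^o,\Gamma^o$ belong to $\Psi^o$. Constants $C$ are also independent of $\varepsilon$.

**Lemma 9.** *The following bounds hold:*
$$
W^\varepsilon/C\le E_{uu}\le W^\varepsilon,\qquad uE_u\ge u^2W^\varepsilon/C,
$$
$$
|Q_{uu}|\le C\varepsilon c^2W^{\varepsilon-1},\qquad|\Gamma|\le C\varepsilon c^2W^{1+\varepsilon},
$$
$$
|E^o_{uu}|+|Q^o_{uu}|/c+|E^o_u|/W\le CW^\varepsilon,
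$$
$$
\Gamma^o\ge W^\varepsilon(\ell c-|u|)_+^3/C-C\varepsilon c^2W^{1+\varepsilon}.
$$

*Proof.* We have $E_{uu}=\langle|\xi|^\varepsilon\rangle$, and $E_u=0$ at $u=0$. So (9) gives the first line. The third line is immediate from the definitions.

Next, $Q_{uu}=c\langle\sigma(|\xi|^\varepsilon-W^\varepsilon)\rangle$, so $|Q_{uu}|\le\varepsilon cW^\varepsilon\langle\log(W/|\xi|)\rangle$. If $|u|\ge2\ell c$, the logarithm is at most $Cc/W$. If $|u|\le2\ell c$, then $c\asymp W$, and the mean of the logarithm is bounded because the probability density is bounded in $L^2$. This proves the bound on $Q_{uu}$. The bound on $\Gamma$ follows, since $\Gamma_u=-uQ_{uu}$ and $\Gamma=0$ at $u=0$.

The function $\Gamma^o$ is even in $u$ and equals $\Gamma$ for $u\ge\ell c$. Let $0\le u\le\ell c$. Since $\operatorname{sgn}(\xi)|\xi|^\varepsilon$ is increasing, pairing $\sigma$ with $-\sigma$ gives
$$
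Q^o_{uu}\ge c\big\langle\mathbf 1_{\{\ell c\sigma>u\}}\,\sigma(u+\ell c\sigma)^\varepsilon\big\rangle\ge c^\varepsilon(\ell c-u)/C .
$$
Integrating $\Gamma^o_u=-uQ^o_{uu}$ from $u$ to $\ell c$ gives the last line. ∎

*Proof of Theorem 1(1) for $n=3$ and $\gamma\ge3$.* Put $\widetilde W=\max\{|u|,|\tilde v|\}+\ell c$ and
$$
H(t)=\int\big[E(c,u)-bE^o(c,u)+E(c,\tilde v)\big]\,dM .
$$
By (9), $H\asymp\int\widetilde W^{2+\varepsilon}dM$.

Let $\bar E$ and $\bar Q$ be the averages of $E_{uu}(c,\cdot)$ and $Q_{uu}(c,\cdot)$ over the segment from $u$ to $\tilde v$. Lemma 9 gives
$$
\widetilde W^\varepsilon/C\le\bar E\le\widetilde W^\varepsilon,\qquad|\bar Q|\le C\varepsilon c^{1+\varepsilon}.
$$
The material derivative of $E(c,\tilde v)$ is $-c^2\psi E_u(c,\tilde v)-Q_u(c,\tilde v)(u_x+2u/x)$. We integrate this and add the integral of (11), which is zero. Since $\tilde v-u=\psi-\psi_e$, we get
$$
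\frac d{dt}\int E(c,\tilde v)\,dM=\int\Big[\frac{2\Gamma}x-(\psi-\psi_e)\Big(\bar Ec^2\psi+\bar Q\Big(u_x+\frac{2u}x\Big)\Big)\Big]dM .
\tag{23}
$$

Add (23) to the spatial integral of (12) with $\Phi=\Psi-b\Psi^o$. Write
$$
\mathcal D=\int W^\varepsilon\Big(u_x^2+c^2\psi^2+\frac{W^2}{x^2}\Big)dM .
$$
Lemma 9 and Young's inequality give
$$
\begin{aligned}
H'&+\frac1C\int W^\varepsilon\Big(u_x^2+c^2\psi^2+\frac{u^2}{x^2}+b\,\frac{(\ell c-|u|)_+^3}x\Big)dM\\
&\le C(b+\varepsilon)\mathcal D+C\varepsilon\int\frac{c^2W^{1+\varepsilon}}x\,dM+C\int\widetilde W^\varepsilon c^2\psi_e^2\,dM .
\end{aligned}
\tag{24}
$$

Apply Hardy's inequality $\int\phi^2dx\le4\int x^2\phi_x^2dx$ to $\phi=(\rho c^{2+\varepsilon})^{1/2}$, which vanishes at the free boundary. It gives
$$
\int\frac{c^{2+\varepsilon}}{x^2}\,dM\le C\int c^{2+\varepsilon}\psi^2\,dM .
$$
So the integral on the left of (24) controls $\mathcal D$. We fix $b$ to be a small absolute constant and require $\varepsilon\le b$. The first term on the right of (24) is then absorbed.

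Let $C_*$ denote constants that may also depend on $\gamma$, the data and $T_*$. Since $\gamma\ge3$ and $\alpha(\gamma-1)\ge1$, Lemma 3 gives $c^2\le C_*\mathsf d$ for $r\ge\frac12$. Also $\alpha\ge\ell/2>\varepsilon/2$. Therefore
$$
\int\widetilde W^\varepsilon c^2\psi_e^2\,dM\le CH+\int|c\psi_e|^{2+\varepsilon}dM\le CH+C_*\int_0^1\mathsf d^{\alpha-1-\varepsilon/2}dr\le CH+C_* .
$$

Integrate (24) over $[0,T]$. The part of $\int W^\varepsilon d\mathsf L$ at the two end times is at most $C(H(0)+H(T))$. Hence
$$
\frac12H(T)+\frac1C\int W^\varepsilon d\mathsf L\le C\varepsilon\int W^\varepsilon d\mathsf S+C\int_0^TH\,dt+C_* .
$$
If $1-\ell\le\delta_0$, Proposition 5 lets us absorb the first term on the right by fixing $\varepsilon$ to be a small **absolute** constant. Gronwall's inequality then bounds $H$ on $[0,T_*)$.

Define $\gamma_*>3$ by
$$
\frac2{\gamma_*-1}=1-\min\{\delta_0,\varepsilon\}.
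$$
For $3\le\gamma<\gamma_*$ we have $1-\ell<\delta_0$ and $2+\varepsilon>3-\ell$. The bound on $H$ then contradicts Proposition 4 with $s=2+\varepsilon$. Thus $T_*=\infty$. ∎

## 7. Proof of Proposition 2

We use the following spaces, with their usual maximum norms:
$$
X=\{f\in C[0,1]:f(0)=0\},\qquad X^1=X\cap C^1,
$$
$$
D=\{f\in C^2[0,1]:f(0)=f''(0)=f'(1)=0\}.
$$
For $f\in D$, both $(f/r)'$ and $\psi_0f'$ belong to $X$. So
$$
\mathcal Af=f''+m(f/r)'+\psi_0f'
$$
defines a bounded operator from $D$ to $X$.

### 7.1. The linear operator

**Lemma 10.** *If $p\in C[0,1]$ is positive and $\mathcal B:X^1\to X$ is bounded, then $p\mathcal A+\mathcal B$, with domain $D$, generates an analytic semigroup on $X$.*

*Proof.* Let $Y=\{\phi\in C^1[0,1]:\phi'(0)=\phi(1)=0\}$, and set
$$
T_1f=f'+m(1-r^2)f/r,\qquad T_2\phi=\phi'+\psi_0\phi .
$$
These are isomorphisms $D\to Y$ and $Y\to X$, with inverses
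$$
T_1^{-1}\phi(r)=r\int_0^1s^me^{mr^2(1-s^2)/2}\phi(sr)\,ds,\qquad T_2^{-1}f(r)=-\frac1{\rho_0(r)}\int_r^1\rho_0f .
$$
The difference $(\mathcal A-T_2T_1)f=m(rf)'-m(1-r^2)\psi_0f/r$ is bounded from $X^1$ to $X$. Hence $\lambda-p\mathcal A$ is Fredholm of index zero for every $\lambda\in\mathbb C$, and $\|f\|_D\le C(\|\mathcal Af\|_X+\|f\|_X)$.

We claim that $|\lambda|\|f\|_X\le C\|(\lambda-p\mathcal A)f\|_X$ when $\operatorname{Re}\lambda\ge0$ and $|\lambda|$ is large. Otherwise there are such $\lambda_j\to\infty$ and functions $f_j$ with
$$
\|f_j\|_X=|f_j(r_j)|=1,\qquad\|(\lambda_j-p\mathcal A)f_j\|_X=o(|\lambda_j|).
$$
Then $\|f_j\|_D\le C|\lambda_j|$.

Pass to a subsequence and magnify the variable $r$ by $|\lambda_j|^{1/2}$. Center at $0$ if $|\lambda_j|^{1/2}r_j$ stays bounded, at $1$ if $|\lambda_j|^{1/2}(1-r_j)$ stays bounded, and at $r_j$ if both tend to infinity. In the limit we get a nonzero bounded Lipschitz solution of, respectively,
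$$
f''+m(f/y)'=\lambda f\ \ (y>0),\qquad f''+\alpha f'/y=\lambda f\ \ (y>0),\qquad f''=\lambda f\ \ (y\in\mathbb R),
$$
where $\lambda\ne0$ and $\operatorname{Re}\lambda\ge0$.

In the first two cases, regularity at $0$ forces $f$ to be a multiple of $y^{(1-m)/2}I_{(m+1)/2}(\sqrt\lambda y)$ or of $y^{(1-\alpha)/2}I_{(\alpha-1)/2}(\sqrt\lambda y)$, where $I$ is the modified Bessel function. Since $\operatorname{Re}\sqrt\lambda>0$, $f$ is unbounded in all three cases. This contradiction proves the claim.

The claim and the Fredholm property show that $p\mathcal A$ is sectorial. Since $\|f\|_{X^1}^2\le C\|f\|_X\|f\|_D$, the operator $\mathcal B$ has relative bound zero, and the lemma follows. ∎

Let $X_\theta=(X,D)_{\theta,\infty}$. We use two standard facts about sectorial operators with domain $D$.

**(S1)** [12, Theorem 4.3.1]. Let $0<\theta<1$, $T\le1$, $f\in C^\theta([0,T];X)$ and $f(0)\in X_\theta$. The solution of $\dot y=Ly+f$, $y(0)=0$, satisfies
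$$
\|y\|_{C^\theta(D)}+\|\dot y\|_{C^\theta(X)}+\sup_t\|\dot y\|_{X_\theta}\le C_{L,\theta}\big(\|f\|_{C^\theta(X)}+\|f(0)\|_{X_\theta}\big).
$$

**(S2)** [12, Section 6.1]. A Hölder continuous family $L(t)\in\mathcal L(D,X)$ of such operators on a compact interval has an evolution operator $\mathcal U(t,s)$. It satisfies
$$\|\mathcal U(t,s)\|_{X\to X}+(t-s)\|\mathcal U(t,s)\|_{X\to D}\le C.$$
Solutions in $C^1(X)\cap C(D)$ obey the variation of constants formula.

Fix $\theta=(1+\kappa)/2$. Then $X_\theta\subset(C,C^2)_{\theta,\infty}=C^{1,\kappa}$. Moreover $u_0\in X_\theta$. To see this, extend $u_0$ oddly across $0$ and evenly across $1$, and convolve with an even mollifier of width $a$. The result lies in $D$, has norm $O(a^{\kappa-1})$ there, and is within $O(a^{1+\kappa})$ of $u_0$ in $X$.

### 7.2. Existence

Write $\eta=r+\zeta$ with $\zeta\in\mathcal O=\{\zeta\in D:1+\zeta'>0\}$. Since $\psi=(\psi_0-J_r/J)/\eta_r$, we define
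$$
\mathcal F(\zeta)=\psi_0-\psi=\frac{\psi_0\zeta'+J_r/J}{\eta_r},\qquad\mathcal G(\zeta)=-c^2\psi=-J^{1-\gamma}\rho_0^{\gamma-1}\,\frac{\psi_0-J_r/J}{\eta_r}.
$$
Because $\alpha(\gamma-1)\ge1$, the function $\rho_0^{\gamma-1}\psi_0=\alpha g^{\alpha(\gamma-1)-1}g'$ belongs to $X$. So $\mathcal F$ and $\mathcal G$ are smooth maps from $\mathcal O$ to $X$. Differentiation gives
$$
\mathcal F'(\zeta)f=f_{xx}+m(f/x)_x+\psi f_x=\eta_r^{-2}\mathcal Af+\mathcal B(\zeta)f,
$$
$$
\mathcal B(\zeta)f=-\frac{2\eta_{rr}}{\eta_r^3}f'+\frac mr\Big(\frac1{\eta_r^2}-\frac{r^2}{\eta^2}\Big)\frac fr .
$$
The norm of $\mathcal B(\zeta):X^1\to X$ is controlled by $\|\zeta\|_D$ and $1/\min\eta_r$. By Lemma 10, $\mathcal F'(\zeta)$ is sectorial. Equation (2) reads
$$
\dot\zeta=u,\qquad\dot u=\mathcal F'(\zeta)u+\mathcal G(\zeta),
\tag{25}
$$
which also gives (5).

Fix $\zeta_*\in\mathcal O$ and $L=\mathcal F'(\zeta_*)$. Consider data $(\zeta_1,u_1)$ with $\zeta_1$ near $\zeta_*$ and $u_1$ in a bounded subset of $X_\theta$. For $y=\zeta-\zeta_1$, the integrated form of (25) is $\dot y=Ly+\mathcal N(y)$, $y(0)=0$, where
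$$
\mathcal N(y)=\mathcal F(\zeta_1+y)-\mathcal F(\zeta_1)-Ly+u_1+\int_0^t\mathcal G(\zeta_1+y)\,dt' .
$$
Consider the ball of radius $K$ in $\{y\in C^\theta([0,T];D):y(0)=0\}$. On it $\mathcal N(y)(0)=u_1$. As a map into $C^\theta(X)$, $\mathcal N$ has Lipschitz constant at most
$$
C\big(\|\zeta_1-\zeta_*\|_D+KT^\theta+T^{1-\theta}\big).
$$
Choose $K$ large and then $T$ small. By (S1), the contraction principle gives a solution, with $T$ uniform over these data. The function $u=\dot\zeta$ is continuous in $X$ and bounded in $X_\theta$, so it is continuous in $X^1$.

To recover (25), let $u^a=(\zeta(\cdot+a)-\zeta)/a$. It solves $\dot u^a=L^a(t)u^a+G^a$, where
$$
L^a=\int_0^1\mathcal F'(\zeta+sau^a)\,ds,\qquad G^a=\frac1a\int_t^{t+a}\mathcal G(\zeta)\,dt' .
$$
If $\chi(t)$ is smooth and vanishes near $0$, then $y^a=\chi u^a$ solves
$$
\dot y^a=Ly^a+(L^a-L)y^a+\chi G^a+\chi'u^a,\qquad y^a(0)=0 .
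$$
After shrinking $T$ and the neighborhood of $\zeta_*$, multiplication by $L^a-L$ is a small operator from $\{y\in C^{1/2}(D):y(0)=0\}$ to $C^{1/2}(X)$.

Let $T'<T$. On $[0,T']$, the functions $G^a,u^a$ (with values in $X$) and $L^a$ are bounded in $C^\theta$ and converge uniformly as $a\to0$. So they converge in $C^{1/2}$. By (S1) with exponent $\frac12$, $y^a$ converges in $C(D)\cap C^1(X)$. Thus $u\in C((0,T);D)\cap C^1((0,T);X)$ and (25) holds. The choice $\zeta_1=\zeta_*=0$, $u_1=u_0$ gives a classical solution.

### 7.3. Uniqueness

Let $(\hat\eta,\hat u)$ be the difference of two classical solutions with the same data. Put $\|f\|_*^2=\int(f_r^2+f^2/r^2)\,dM$. For both solutions, $u_r$ and $u/r$ are bounded, and $\eta_r$ and $\eta/r$ are bounded above and below. Subtracting the equations (3) and testing with $\hat u$ therefore gives
$$
\frac d{dt}\int\hat u^2dM+\frac1C\|\hat u\|_*^2\le C\|\hat\eta\|_*^2\le Ct\int_0^t\|\hat u\|_*^2\,dt' .
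$$
Gronwall's inequality gives $\hat u=0$. The same argument works from any starting time.

### 7.4. Continuation

Suppose that $T_*<\infty$ and that $u$, $\mathcal F(\zeta)$ and $J^{\pm1}$ are bounded. We use the identities
$$
(\eta/r)^n=n\int_0^1s^mJ(sr)\,ds,\qquad\eta_r=J\,(r/\eta)^m,
\tag{26}
$$
$$
T_2\Big(1-\frac1{\eta_r}\Big)=\mathcal F-m\Big(\frac1\eta-\frac1{r\eta_r}\Big),\qquad J_r=J\,(\eta_r\mathcal F-\psi_0\zeta').
\tag{27}
$$
By (26), $\eta/r\asymp\eta_r\asymp1$. The first identity in (27) and the formula for $T_2^{-1}$ bound $\psi_0\zeta'$ on $[\frac12,1]$. On $[0,\frac12]$ this bound is immediate. The second identity in (27) then bounds $J_r$, and (26) bounds $\|\zeta\|_D$.

The same steps show that $\zeta(t_j)$ converges in $D$ whenever $\zeta(t_j)$ converges in $X^1$ and $\mathcal F(\zeta(t_j))$ converges in $X$.

Since $\zeta$ is Lipschitz in $X$ and bounded in $D$, it extends to an element of $C^{1/2}([0,T_*];X^1)$. Apply (S2) to $L(t)=\eta_r^{-2}\mathcal A$, starting at $t_1=T_*/2$, and treat $\mathcal B(\zeta)u+\mathcal G(\zeta)$ as a source. Interpolation gives
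$$
\|u(t)\|_{X_\theta}\le C(t-t_1)^{-\theta}+C\int_{t_1}^t(t-s)^{-\theta}\big(1+\|u(s)\|_{X_\theta}\big)\,ds .
$$
By the singular Gronwall inequality, $u$ is bounded in $X_\theta$ near $T_*$. In particular $u(t)$ is precompact in $X$.

Since $\mathcal F(\zeta)=u-u_0-\int_0^t\mathcal G(\zeta)\,dt'$ and $\mathcal G(\zeta)$ is bounded, $\mathcal F(\zeta(t_j))$ converges in $X$ for some $t_j\uparrow T_*$. Hence $\zeta(t_j)$ converges in $D$ to some $\zeta_*\in\mathcal O$. By Section 7.2, the solution can be restarted at $t_j$ for a time independent of large $j$. This contradicts the maximality of $T_*$ and proves Proposition 2. ∎
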